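\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}

\begin{center}
\Large\bf Finite-Population Sensitivity Analysis for Matched Observational Studies with Continuous Exposures and Arbitrary Ordered Outcomes
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For matched studies with continuous exposures and binary outcomes, Zhang, Small and Heng found one explicit distribution of dose assignments that bounds the null distribution of every isotonic test statistic under Rosenbaum's sensitivity model. For other outcomes, the available method for general matched sets is asymptotic and solves a linear program of factorial size. We remove the restriction to binary outcomes. First, we give a closed-form distribution that bounds every arrangement-increasing statistic in finite populations, for all doses, outcomes and set sizes. It needs neither a functional form for the confounding nor independence across sets, and it reduces to the exact bound for binary outcomes. Second, we prove that no other bound valid for all these statistics is uniformly smaller, and that a single worst-case confounder exists if and only if no set contains three distinct outcomes. Third, we determine the optimal constants for the conservativeness of such a bound. With at most $L$ distinct outcomes per set, our $p$-value at sensitivity parameter $\gamma$ lies between the exact worst-case $p$-values at $\gamma$ and $(L-1)\gamma$. For expectations of additive statistics under the nonparametric version of the model, the factor $L-1$ can be replaced by $2$, for sets of any size. Neither constant can be lowered.
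\end{abstract}

\section{Introduction}

\subsection{Motivating example}

\citet{gibson} linked children's blood lead levels to two later indicators, one for any delinquency and one for serious delinquency. \citet{zsh} matched 4134 of these children into 2007 sets and asked how much unmeasured confounding would be needed to explain the association between lead and a binary outcome. The two indicators together define an ordered outcome with three levels: no delinquency, minor delinquency only, and serious delinquency. Because some of the matched sets are larger than pairs, the exact analysis of \citet{zsh} does not cover this outcome unless two levels are merged. The same obstacle arises for a count of offenses or a test score. Our aim is a sensitivity analysis for such outcomes that is as explicit as the binary one and is valid at every sample size.

\subsection{Previous literature and our contributions}

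The sensitivity model for doses is due to \citet{r89}. Matched pairs are well understood under this model \citep{r89,gkr98,hck}. For larger sets and binary exposures, \citet{rk90} located the worst-case confounder at a corner of the unit cube, and \citet{gkr00} gave a large-sample solution. For larger sets and continuous exposures, the main result of \citet[Theorem 1 and Corollary 1]{zsh} is that a binary outcome is its own worst-case confounder, simultaneously for all isotonic statistics. For continuous outcomes they gave an example in which the worst case is not at a corner, and they asked for a conservative method that can be computed.

Two later papers are closest to this one. \citet{zh} bound the null expectation in a set of $n$ units by a linear program in $n!$ variables. Their test is valid as the number of sets grows. \citet{ck} give exact analyses of contingency tables. For non-binary outcomes, they use a model in which the confounder distinguishes only two groups of exposure levels. Table~\ref{tab:lit} summarizes these results.

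\begin{table}[ht]
\centering\small
\caption{Sensitivity analyses for non-binary exposures beyond pair matching.}
\label{tab:lit}
\begin{tabular}{lllll}
\toprule
 & Outcome & Doses in the model & Validity & Computation\\
\midrule
\citet{zsh} & binary & arbitrary & finite sample & closed form\\
\citet{zh} & arbitrary & arbitrary & asymptotic & $n!$ variables\\
\citet{ck} & categorical & two groups & finite sample & search of corners\\
This paper & any ordered & arbitrary & finite sample & closed form\\
\bottomrule
\end{tabular}
\end{table}

Theorem~\ref{thm:main} extends the stochastic bound of \citet{zsh} to all ordered outcomes, under a weaker model. Theorem~\ref{thm:opt} shows that the new bound is minimal among bounds that serve all statistics at once. It also shows that no such bound can be attained within the model once a set has three distinct outcomes, so some conservativeness is unavoidable. Theorems~\ref{thm:L} and~\ref{thm:two} measure this conservativeness with optimal constants.

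The construction uses several known devices. Conditioning on one comparison after another is the idea behind evidence factors \citep{r11,r17}. Distributions on permutations with independent sequential ranks are the multistage ranking models of \citet{fv}. Our stage probabilities are those used to sample a conditional Bernoulli distribution \citep{cl}. At each stage we use the lattice argument of \citet{zsh}, in a form that needs only adjacent exchanges of doses. The proof of Theorem~\ref{thm:two} uses the monotone column permanent theorem of \citet{bhvw}.

\section{Review and Preliminary Results}

\subsection{Notations for matched studies with continuous exposures and ordered outcomes}

Matched set $i$, for $i=1,\dots,I$, has $n_i\ge2$ units and doses $z_{i1}<\dots<z_{in_i}$; see Remark~\ref{rem:ties} for tied doses. We condition on these doses, on all confounders and on the potential outcomes. Under Fisher's sharp null $H_0$, the real-valued outcomes $R_{ij}$ are then fixed. We label the units so that
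\[
R_{i1}\ge R_{i2}\ge\dots\ge R_{in_i},
\]
breaking ties without reference to the doses. Let $L$ be the largest number of distinct outcomes in a matched set. We assume $L\ge2$.

Let $J_{ik}$ be the label of the unit that receives dose $z_{ik}$. The assignment $J=(J_{ik})$ consists of one permutation per set. It is the only random quantity, so a test statistic is a function $T(J)$. We write
\[
S_{ia}=\{k:J_{ik}\le a\},\qquad N_{iak}=|\{l>k:J_{il}\le a\}|.
\]
Thus $S_{ia}$ indexes the doses received by the $a$ units with the largest outcomes, and $N_{iak}$ counts how many of those doses exceed $z_{ik}$.

\begin{definition}[\citealp{hps}]\label{def:ai}
A statistic $T$ is \emph{arrangement increasing} if exchanging $J_{ik}$ and $J_{il}$ does not decrease $T$ whenever $k<l$ and $R_{iJ_{ik}}\ge R_{iJ_{il}}$.
\end{definition}

Such a statistic is unchanged when two units with equal outcomes exchange doses. For binary outcomes, the class contains all conditionally isotonic statistics of \citet{zsh}. It also contains the within-set Kendall statistic and the following subclass.

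\begin{definition}\label{def:add}
A statistic is \emph{additive} if $T=\sum_{i}\sum_k\psi_i(z_{ik},R_{iJ_{ik}})$, where $\psi_i(z',r)-\psi_i(z,r)$ is non-decreasing in $r$ whenever $z<z'$.
\end{definition}

Examples are the permutational $t$-statistic $T_0=\sum_{i,k}z_{ik}R_{iJ_{ik}}$ and its versions with non-decreasing scores, such as ranks, in place of the doses or outcomes. Summation by parts gives
\begin{equation}\label{eq:decomp}
T=\text{constant}+\sum_{i=1}^I\sum_{a=1}^{n_i-1}\sum_{k=1}^{n_i-1}\omega_{iak}N_{iak}
\end{equation}
for every additive statistic, where
\[
\omega_{iak}=\psi_i(z_{i,k+1},R_{ia})-\psi_i(z_{ik},R_{ia})-\psi_i(z_{i,k+1},R_{i,a+1})+\psi_i(z_{ik},R_{i,a+1})\ge0 .
\]
Note that $\omega_{iak}=0$ unless $R_{ia}>R_{i,a+1}$.

For two distributions of $J$, we write $P\preceq P'$ if $E_Pf\le E_{P'}f$ for every arrangement-increasing $f$. Equivalently, $P(T\ge t)\le P'(T\ge t)$ for every arrangement-increasing $T$ and every $t$.

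\subsection{The Rosenbaum sensitivity analysis model and two enlargements}

Fix $\gamma\ge0$, and put $\lambda_{ik}=\exp(\gamma z_{ik})$ and $\Gamma_{ik}=\lambda_{i,k+1}/\lambda_{ik}$. The model of \citet{r89}, denoted by $\cR_\gamma$, consists of the distributions
\begin{equation}\label{eq:R}
P(J)\propto\exp\Big(\gamma\sum_{i,k}z_{ik}\,u_{iJ_{ik}}\Big),\qquad u_{ij}\in[0,1],
\end{equation}
where $u_{ij}$ is the unmeasured confounder of unit $j$ in set $i$.

The \emph{nonparametric model} $\cN_\gamma$ consists of the distributions $P(J)\propto\prod_{i,k}w_i(J_{ik},k)$ with positive weights satisfying
\begin{equation}\label{eq:N}
\frac{w_i(j,k+1)\,w_i(j',k)}{w_i(j,k)\,w_i(j',k+1)}\le\Gamma_{ik}\qquad\text{for all }i,j,j',k.
\end{equation}
Here $w_i(j,k)$ is the dose density of unit $j$ at $z_{ik}$. This model keeps the usual meaning of $\gamma$: two matched units differ in their odds of dose $z'$ against dose $z$ by a factor of at most $\exp(\gamma|z'-z|)$. It drops the log-linear form and the scalar confounder. See \citet{dt} and \citet{z25} for population models of this kind.

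The \emph{adjacent exchange model} $\cA_\gamma$ consists of all distributions such that
\begin{equation}\label{eq:A}
P(J')\le\Gamma_{ik}P(J)\quad\text{whenever $J'$ arises from $J$ by exchanging $J_{ik}$ and $J_{i,k+1}$.}
\end{equation}
It also allows dependence between units and between sets. We have $\cR_\gamma\subseteq\cN_\gamma\subseteq\cA_\gamma$. For a statistic $T$ with observed value $t$, the worst-case $p$-value over a model $\mathcal M$ is
\[
\bar p(\mathcal M)=\max_{P\in\mathcal M}P(T\ge t).
\]

\section{Sensitivity Analysis with Continuous Exposures and Arbitrary Ordered Outcomes}

\subsection{Finite-population-valid sensitivity analysis via sequential ranks}

We omit the index $i$ when only one set is involved. For $0\le a\le k\le n$, let $e_a^{(k)}$ be the elementary symmetric polynomial of degree $a$ in $\lambda_1,\dots,\lambda_k$. Define a distribution on the $a$-element subsets $s$ of $\{1,\dots,k\}$ by
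\[
\nu_{k,a}(s)=\frac{\prod_{l\in s}\lambda_l}{e_a^{(k)}} .
\]
Under \eqref{eq:R} with $u_j=\one\{j\le a\}$, the set $S_a$ has distribution $\nu_{n,a}$. This is the worst case found by \citet{zsh} for a binary outcome with $a$ events. The probability under $\nu_{k,a}$ that $s$ contains $k$ is
\begin{equation}\label{eq:F}
F_k(a)=\frac{\lambda_k\,e_{a-1}^{(k-1)}}{e_a^{(k)}}\quad(1\le a\le k),\qquad F_k(0)=0 .
\end{equation}
For $1\le a<k$ we have $F_k(a)/\{1-F_k(a)\}=\lambda_ke^{(k-1)}_{a-1}/e^{(k-1)}_a$, which increases strictly with $a$ by Newton's inequalities. Also $F_k(k)=1$. Hence $F_k$ is a distribution function on $\{1,\dots,k\}$ that gives positive mass to every point.

The \emph{sequential ranks} of an assignment are
\[
V_{ik}=|\{l\le k:J_{il}\le J_{ik}\}|\in\{1,\dots,k\}.
\]
Any choice of these ranks corresponds to exactly one assignment. To recover it, go through $k=n_i,\dots,1$ and give dose $z_{ik}$ to the unit with the $V_{ik}$-th smallest label among those still without a dose.

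\begin{definition}\label{def:Q}
The distribution $Q_\gamma$ is that of the assignment whose sequential ranks $V_{ik}$ are independent, with distribution functions $F_{ik}$ given by \eqref{eq:F}. We put $p^+_\gamma=Q_\gamma(T\ge t)$.
\end{definition}

Our main result follows. The proofs of all theorems are in Appendix A.

\begin{theorem}\label{thm:main}
Let the set sizes, doses and outcomes be arbitrary, and assume $H_0$.
\begin{enumerate}[(i)]
\item For every $P\in\cA_\gamma$ there is a coupling of $J\sim P$ and $J^+\sim Q_\gamma$ such that $T(J)\le T(J^+)$ for all arrangement-increasing $T$. In particular, $P\preceq Q_\gamma$.
\item Under $Q_\gamma$, in every matched set and for every $a$, the set $S_a$ has distribution $\nu_{n,a}$.
\end{enumerate}
\end{theorem}

Part (ii) says that $Q_\gamma$ reproduces the exact worst case for every dichotomization of the outcome at the same time.

\begin{corollary}\label{cor:p}
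For every arrangement-increasing $T$ and every $t$,
\begin{equation}\label{eq:chain}
\bar p(\cR_\gamma)\le\bar p(\cN_\gamma)\le\bar p(\cA_\gamma)\le p^+_\gamma .
\end{equation}
If $L=2$, all four quantities are equal. If the doses are equally spaced within each set, then $\bar p(\cA_\gamma)=p^+_\gamma$ for all outcomes.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}(i) gives \eqref{eq:chain}. If $L=2$, let $m_i$ be the number of units that share the largest outcome in set $i$. Then $T$ is a function of $(S_{1m_1},\dots,S_{Im_I})$. By Theorem~\ref{thm:main}(ii), this vector has the same distribution under $Q_\gamma$ as under \eqref{eq:R} with $u_{ij}=\one\{j\le m_i\}$.

If a set has dose spacing $\delta$ and $q=e^{-\gamma\delta}<1$, the $q$-binomial theorem gives $F_k(a)=(1-q^a)/(1-q^k)$. Within that set, $Q_\gamma(J)$ is therefore proportional to $q^{\sum_k(V_k-1)}$, which is the distribution of \citet{mallows}. This also holds for $q=1$. An adjacent exchange changes $\sum_k(V_k-1)$ by one, so $Q_\gamma\in\cA_\gamma$.
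\end{proof}

The case $L=2$ contains Corollary 1 of \citet{zsh} and shows that their $p$-value is also exact in the two larger models.

The recursion $e_a^{(k)}=e_a^{(k-1)}+\lambda_ke_{a-1}^{(k-1)}$ gives all the $F_{ik}$ in $O(\sum_in_i^2)$ arithmetic operations. One draw from $Q_\gamma$ costs no more. With $B$ independent draws $J^{(1)},\dots,J^{(B)}$, the Monte Carlo $p$-value
\[
\frac{1+|\{b:T(J^{(b)})\ge T(J)\}|}{B+1}
\]
is valid for every $B$. Indeed, replacing $J$ by $J^+$ cannot increase it, and $J^+$ is exchangeable with the draws. Without tied outcomes, Kendall's count of concordant pairs is $\sum_{i,k}(k-V_{ik})$, so for this statistic $p^+_\gamma$ can be computed exactly by convolution.

Table~\ref{tab:ex} shows one triple with doses $(0,1,3)$, outcomes $(2,1,0)$ and $e^\gamma=2$. Here $F_2(1)=2/3$, $F_3(1)=8/11$ and $F_3(2)=12/13$. Neither of the two confounders shown dominates the other. The distribution $Q_\gamma$ bounds both and meets each of them at one value of $t$.

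\begin{table}[ht]
\centering
\caption{The probability that $T_0\ge t$ in one matched triple.}
\label{tab:ex}
\begin{tabular}{lccccc}
\toprule
 & $t=2$ & $t=3$ & $t=5$ & $t=6$ & $t=7$\\
\midrule
$u=(1,0,0)$ & 0.955 & 0.864 & 0.818 & 0.727 & 0.364\\
$u=(1,1,0)$ & 0.962 & 0.923 & 0.769 & 0.462 & 0.308\\
$Q_\gamma$ & 0.974 & 0.923 & 0.858 & 0.727 & 0.485\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}\label{rem:ties}
Tied doses can be ordered uniformly at random, which gives $\Gamma_{ik}=1$ at each tie. Theorem~\ref{thm:main}, Corollary~\ref{cor:p} and part (i) of Theorems~\ref{thm:L} and~\ref{thm:two} then hold with the same proofs.
\end{remark}

\subsection{Optimality among bounds that do not depend on the test statistic}

Call a distribution $Q'$ of $J$ a \emph{universal bound at $\gamma$} if $P\preceq Q'$ for all $P\in\cR_\gamma$. It may depend on the doses and outcomes, and it need not make the sets independent. We ask it to bound only the smallest of the three models.

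\begin{theorem}\label{thm:opt}
Let $\gamma>0$, and let $Q'$ be any universal bound at $\gamma$.
\begin{enumerate}[(i)]
\item $E_{Q'}T\ge E_{Q_\gamma}T$ for every additive statistic $T$.
\item If $Q'\preceq Q_\gamma$, then every arrangement-increasing statistic has the same distribution under $Q'$ as under $Q_\gamma$.
\item The model $\cR_\gamma$ contains a universal bound at $\gamma$ if and only if $L=2$. The same holds for $\cN_\gamma$.
\end{enumerate}
\end{theorem}

By (ii), a universal bound that lowers some $p$-value below $p^+_\gamma$ must raise another. By (iii), the existence of one worst-case confounder for all statistics characterizes the setting of \citet{zsh}.

\section{Sharp Constants for the Conservativeness of the Bound}

\subsection{Finite-population comparison under the Rosenbaum model}

We measure conservativeness by the factor by which $\gamma$ must be multiplied before an actual confounder is as unfavorable as $Q_\gamma$.

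\begin{theorem}\label{thm:L}
\begin{enumerate}[(i)]
\item There is a $P^\circ\in\cR_{(L-1)\gamma}$ with $Q_\gamma\preceq P^\circ$. Hence, for every arrangement-increasing $T$ and every $t$,
\[
\bar p(\cR_\gamma)\le p^+_\gamma\le\bar p(\cR_{(L-1)\gamma}).
\]
\item The factor $L-1$ is optimal. For every $L\ge2$, $0<c<L-1$ and $\epsilon>0$, there are a study with $L$ distinct outcomes per set, a value $\gamma$ and a value $t$ such that $\max_{P\in\cR_{c\gamma}}P(T_0\ge t)<\epsilon$, while $Q'(T_0\ge t)>1-\epsilon$ for every universal bound $Q'$ at $\gamma$.
\end{enumerate}
\end{theorem}

For the three-level outcome of Section 1.1 the factor is $2$. For continuous outcomes it grows with the set size. The example behind (ii), however, has very strong confounding and relies on the log-linear form of \eqref{eq:R}.

\subsection{A factor of two for all set sizes via permanental inequalities}

For additive statistics, the growth with $L$ disappears if either the log-linear form is dropped or the confounding is weak.

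\begin{theorem}\label{thm:two}
Fix the doses, and let $n=\max_in_i$.
\begin{enumerate}[(i)]
\item For every $\gamma$ there is a $P^*\in\cN_{2\gamma}$ such that $E_{P^*}T\ge E_{Q_\gamma}T$ for all additive $T$. Hence
\[
\max_{P\in\cN_\gamma}E_PT\le E_{Q_\gamma}T\le\max_{P\in\cN_{2\gamma}}E_PT .
\]
\item If $c>2-2/n$ and $\gamma$ is small enough, a distribution with the property in (i) exists in $\cR_{c\gamma}$.
\item Consider one set with $n\ge3$ and outcomes $(1,0,\dots,0,-1)$. If $0<c<2-2/n$ and $\gamma>0$ is small enough, then $E_{Q'}T_0>\max_{P\in\cN_{c\gamma}}E_PT_0$ for every universal bound $Q'$ at $\gamma$. In particular, no universal bound satisfies (i) with a constant smaller than $2$ for all set sizes.
\end{enumerate}
\end{theorem}

By (ii) and (iii), the optimal factor under weak confounding is $2-2/n$ in both models. It is $4/3$ for triples. To prove (i), we take the distribution of largest entropy under which every $N_{iak}$ has at least its expectation under $Q_\gamma$. We then bound the odds ratios of that distribution by an inequality for permanents.

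\begin{remark}\label{rem:zh}
The linear program of \citet{zh} allows the probabilities of two assignments in a set to differ by a factor of at most $\exp\{\gamma\sum_j(Z'_j-Z_j)_+\}$, where $Z_j$ and $Z'_j$ are the two doses of unit $j$. These constraints imply \eqref{eq:A}. They follow from \eqref{eq:N}, because at each gap between consecutive doses the units moving up can be paired with those moving down. Let $\mu^{\mathrm{LP}}(\gamma)$ be their bound on the expectation of an additive statistic. Theorems~\ref{thm:main} and~\ref{thm:two} give
\[
\mu^{\mathrm{LP}}(\gamma)\le E_{Q_\gamma}T\le\mu^{\mathrm{LP}}(2\gamma).
\]
Their test can therefore be the more powerful one when there are very many small sets. Ours needs no large-sample approximation and applies also to a few large sets.
\end{remark}

\subsection{Asymptotic evaluation of the bound via design sensitivity}

Let $T=\sum_iT_i$ be additive, and put $\mu_i(\gamma)=E_{Q_\gamma}T_i$. By Theorem~\ref{thm:main}(ii),
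\[
\mu_i(\gamma)=\sum_{k=1}^{n_i}\sum_{a=1}^{n_i}\psi_i(z_{ik},R_{ia})\{\pi_{ik}(a)-\pi_{ik}(a-1)\},\qquad
\pi_{ik}(a)=\frac{\lambda_{ik}\,e_{a-1}(\lambda_{il}:l\ne k)}{e_a(\lambda_{i1},\dots,\lambda_{in_i})},
\]
where $e_a$ is the elementary symmetric polynomial and $\pi_{ik}(0)=0$. We now allow a treatment effect, and compute $\mu_i(\gamma)$ and all $p$-values from the observed doses and outcomes. The next result extends the design sensitivity formula of \citet[Theorem 3]{zsh}; the concept is due to \citet{r04}.

\begin{theorem}\label{thm:ds}
Suppose that the matched sets are independent and identically distributed with bounded sizes, and that $\psi_i=\psi$ is fixed and bounded. Let $T_i^{\max}$ be the largest value of $T_i$ over the assignments in set $i$, and assume $E\mu_1(0)<ET_1<ET_1^{\max}$. Then the equation $E\mu_1(\gamma)=ET_1$ has a unique root $\widetilde\gamma>0$. Almost surely, as $I\to\infty$,
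\[
p^+_\gamma\to0\ \text{ if }\gamma<\widetilde\gamma,\qquad p^+_\gamma\to1\ \text{ if }\gamma>\widetilde\gamma,\qquad \bar p(\cN_\gamma)\to1\ \text{ if }\gamma>2\widetilde\gamma .
\]
\end{theorem}

The closed-form analysis thus has design sensitivity $\widetilde\Gamma=\exp(\widetilde\gamma)$. An exact worst-case analysis of the same statistic under $\cN_\gamma$ cannot have design sensitivity above $\widetilde\Gamma^2$.

\section{Discussion}

One explicit distribution gives a finite-population sensitivity analysis for continuous exposures and any ordered outcome. For $L\ge3$, the value $p_\gamma^+$ is in general an upper bound on $\bar p(\cR_\gamma)$ and not equal to it. We do not compute the exact worst case for an individual statistic.

Two questions about the constants remain. First, Theorem~\ref{thm:two}(i) concerns expectations of additive statistics. We do not know whether some universal bound gives $p$-values at most $\bar p(\cN_{C\gamma})$, for an absolute constant $C$, for all arrangement-increasing statistics in finite populations. Second, we do not know whether the factor $2-2/n$ suffices in the nonparametric model for every $\gamma$, and not only for small $\gamma$.

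\begin{thebibliography}{99}\small

\bibitem[Br\"and\'en et~al.(2011)]{bhvw}
Br\"and\'en, P., Haglund, J., Visontai, M., and Wagner, D.~G. (2011).
Proof of the monotone column permanent conjecture.
In {\em Notions of Positivity and the Geometry of Polynomials}. Birkh\"auser. arXiv:1010.2565.

\bibitem[Chen and Liu(1997)]{cl}
Chen, S.~X. and Liu, J.~S. (1997).
Statistical applications of the Poisson-binomial and conditional Bernoulli distributions.
{\em Statistica Sinica}, 7:875--892.

\bibitem[Chiu and Kang(2025)]{ck}
Chiu, E.~K. and Kang, H. (2025).
Exact, nonparametric sensitivity analysis for observational studies of contingency tables. arXiv:2507.17207.

\bibitem[Dalal and Tchetgen~Tchetgen(2025)]{dt}
Dalal, A. and Tchetgen~Tchetgen, E.~J. (2025).
Partial identification of causal effects for endogenous continuous treatments. arXiv:2508.13946.

\bibitem[Fligner and Verducci(1988)]{fv}
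Fligner, M.~A. and Verducci, J.~S. (1988).
Multistage ranking models.
{\em Journal of the American Statistical Association}, 83:892--901.

\bibitem[Fortuin et~al.(1971)]{fkg}
Fortuin, C.~M., Kasteleyn, P.~W., and Ginibre, J. (1971).
Correlation inequalities on some partially ordered sets.
{\em Communications in Mathematical Physics}, 22:89--103.

\bibitem[Gastwirth et~al.(1998)]{gkr98}
Gastwirth, J.~L., Krieger, A.~M., and Rosenbaum, P.~R. (1998).
Dual and simultaneous sensitivity analysis for matched pairs.
{\em Biometrika}, 85:907--920.

\bibitem[Gastwirth et~al.(2000)]{gkr00}
Gastwirth, J.~L., Krieger, A.~M., and Rosenbaum, P.~R. (2000).
Asymptotic separability in sensitivity analysis.
{\em Journal of the Royal Statistical Society, Series B}, 62:545--555.

\bibitem[Gibson et~al.(2022)]{gibson}
Gibson, J.~M., MacDonald, J.~M., Fisher, M., Chen, X., Pawlick, A., and Cook, P.~J. (2022).
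Early life lead exposure from private well water increases juvenile delinquency risk among US teens.
{\em Proceedings of the National Academy of Sciences}, 119.

\bibitem[Heng et~al.(2024)]{hck}
Heng, S., Chiu, E.~K., and Kang, H. (2024).
Towards robust matched observational studies with general treatment types: Consistency, efficiency, and adaptivity. arXiv:2403.14152.

\bibitem[Hollander et~al.(1977)]{hps}
Hollander, M., Proschan, F., and Sethuraman, J. (1977).
Functions decreasing in transposition and their applications in ranking problems.
{\em The Annals of Statistics}, 5:722--733.

\bibitem[Mallows(1957)]{mallows}
Mallows, C.~L. (1957).
Non-null ranking models. I.
{\em Biometrika}, 44:114--130.

\bibitem[Rosenbaum(1989)]{r89}
Rosenbaum, P.~R. (1989).
Sensitivity analysis for matched observational studies with many ordered treatments.
{\em Scandinavian Journal of Statistics}, 16:227--236.

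\bibitem[Rosenbaum(2004)]{r04}
Rosenbaum, P.~R. (2004).
Design sensitivity in observational studies.
{\em Biometrika}, 91:153--164.

\bibitem[Rosenbaum(2011)]{r11}
Rosenbaum, P.~R. (2011).
Some approximate evidence factors in observational studies.
{\em Journal of the American Statistical Association}, 106:285--295.

\bibitem[Rosenbaum(2017)]{r17}
Rosenbaum, P.~R. (2017).
The general structure of evidence factors in observational studies.
{\em Statistical Science}, 32:514--530.

\bibitem[Rosenbaum and Krieger(1990)]{rk90}
Rosenbaum, P.~R. and Krieger, A.~M. (1990).
Sensitivity of two-sample permutation inferences in observational studies.
{\em Journal of the American Statistical Association}, 85:493--498.

\bibitem[Zhang(2025)]{z25}
Zhang, J. (2025).
A sensitivity analysis for the average derivative effect. arXiv:2511.06243.

\bibitem[Zhang and Heng(2024)]{zh}
Zhang, J. and Heng, S. (2024).
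Bridging the gap between design and analysis: Randomization inference and sensitivity analysis for matched observational studies with treatment doses. arXiv:2409.12848.

\bibitem[Zhang et~al.(2024)]{zsh}
Zhang, J., Small, D.~S., and Heng, S. (2024).
Sensitivity analysis for matched observational studies with continuous exposures and binary outcomes.
{\em Biometrika}, 111. arXiv:2401.06909.

\end{thebibliography}

\section*{Appendix A: Technical Proofs}

\subsection*{A.1\quad Proof of Theorem~\ref{thm:main}}

We need two lemmas, each about one matched set.

\begin{lemma}\label{lem:code}
Fix all sequential ranks other than $V_k$. Let $j_1<\dots<j_k$ be the labels of the units that hold the first $k$ doses; these are determined by $V_{k+1},\dots,V_n$. Lowering $V_k$ from $a+1$ to $a$ does not decrease any arrangement-increasing statistic, and leaves it unchanged if $R_{j_a}=R_{j_{a+1}}$.
\end{lemma}

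\begin{proof}
The change gives dose $z_k$ to $j_a$ in place of $j_{a+1}$. Among the $k-1$ units that remain, $j_{a+1}$ now has the relative rank that $j_a$ had before, and all other relative ranks are unchanged. So $j_{a+1}$ receives the former dose of $j_a$, and no other unit is affected. Since $R_{j_a}\ge R_{j_{a+1}}$ and $j_a$ has moved to a higher dose, this is an exchange as in Definition~\ref{def:ai}. If the two outcomes are equal, so is its reverse.
\end{proof}

Order the $a$-element subsets of $\{1,\dots,k\}$ by comparing their sorted elements coordinatewise. This is the distributive lattice used by \citet{zsh}. Its join and meet are the coordinatewise maximum and minimum, so
\[
\nu_{k,a}(s\vee s')\,\nu_{k,a}(s\wedge s')=\nu_{k,a}(s)\,\nu_{k,a}(s').
\]
The FKG inequality \citep{fkg} states that if a distribution on a finite distributive lattice satisfies this relation with $\ge$ in place of $=$, then any two non-decreasing functions have nonnegative covariance.

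\begin{lemma}\label{lem:fkg}
Let $P$ be a positive distribution on the assignments of $z_1,\dots,z_k$ to $k$ units, and let $A$ be a set of $a$ of these units. Call an exchange an up-move at $l$ if it moves a unit in $A$ from $z_l$ to $z_{l+1}$ and a unit outside $A$ from $z_{l+1}$ to $z_l$.
\begin{enumerate}[(a)]
\item If, for all $l$, every up-move at $l$ multiplies $P$ by at most $\Gamma_l$, then $P(J_k\in A)\le F_k(a)$.
\item If, for all $l$, every up-move at $l$ multiplies $P$ by at least $\Gamma_l$, then $P(J_k\in A)\ge F_k(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p(s)$ be the probability that $\{l:J_l\in A\}=s$, and put $g=p/\nu_{k,a}$. Suppose that $s'$ arises from $s$ by replacing $l\in s$ with $l+1\notin s$. The up-move at $l$ is a bijection from the assignments counted in $p(s)$ to those counted in $p(s')$. In case (a) this gives $p(s')\le\Gamma_lp(s)$, that is, $g(s')\le g(s)$.

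Such replacements generate the lattice order. Indeed, if $s$ lies strictly below $s''$, we can raise by one the last sorted coordinate in which they differ, and the result is still a subset lying below $s''$. Hence $g$ is non-increasing. The function $\one\{k\in s\}$ is non-decreasing and $E_{\nu_{k,a}}g=1$. By the FKG inequality,
\[
P(J_k\in A)=E_{\nu_{k,a}}\big[g(s)\one\{k\in s\}\big]\le\nu_{k,a}(k\in s)=F_k(a).
\]
In case (b), $g$ is non-decreasing and the inequality is reversed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Every $P\in\cA_\gamma$ is positive, because adjacent exchanges connect all assignments. Reveal the sequential ranks set by set, and within set $i$ in the order $k=n_i,\dots,1$. Let $\cH$ be the values revealed before $V_{ik}$. They determine the assignments in the earlier sets and the recipients of $z_{i,k+1},\dots,z_{in_i}$.

An exchange of $J_{il}$ and $J_{i,l+1}$ with $l<k$ preserves $\cH$. Summing \eqref{eq:A} over the assignments in the later sets shows that this exchange multiplies the conditional probability of $(J_{i1},\dots,J_{ik})$ given $\cH$ by at most $\Gamma_{il}$. Apply Lemma~\ref{lem:fkg}(a), with $A$ the $a$ smallest labels among the remaining units. This gives
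\begin{equation}\label{eq:step}
P(V_{ik}\le a\mid\cH)\le F_{ik}(a)\qquad\text{for all $a$ and all $\cH$.}
\end{equation}
Take independent uniform variables $U_{ik}$ on $(0,1)$, and define in the same order
\[
V_{ik}=\min\{a:P(V_{ik}\le a\mid\cH)\ge U_{ik}\},\qquad V^+_{ik}=\min\{a:F_{ik}(a)\ge U_{ik}\}.
\]
The corresponding assignments satisfy $J\sim P$ and $J^+\sim Q_\gamma$. By \eqref{eq:step}, $V^+_{ik}\le V_{ik}$ for all $i$ and $k$. Repeated use of Lemma~\ref{lem:code} gives $T(J)\le T(J^+)$.

(ii) Let $S^{(k)}_a$ be the set of positions of the $a$ smallest labels among $J_1,\dots,J_k$. It equals $S^{(k-1)}_{a-1}\cup\{k\}$ if $V_k\le a$, and $S^{(k-1)}_a$ otherwise. It is therefore a function of $V_1,\dots,V_k$. We have
\[
\nu_{k,a}(s)=
\begin{cases}
F_k(a)\,\nu_{k-1,a-1}(s\setminus\{k\}),&k\in s,\\
\{1-F_k(a)\}\,\nu_{k-1,a}(s),&k\notin s.
\end{cases}
\]
Under $Q_\gamma$ the rank $V_k$ is independent of $V_1,\dots,V_{k-1}$. Induction on $k$ now shows that $S^{(k)}_a\sim\nu_{k,a}$ for all $a$. Take $k=n$.
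\end{proof}

\subsection*{A.2\quad Proof of Theorem~\ref{thm:opt}}

\begin{proof}
(i) Suppose $R_{ia}>R_{i,a+1}$. Then $N_{iak}$ is arrangement increasing and is a function of $S_{ia}$. By Theorem~\ref{thm:main}(ii), it has the same expectation under $Q_\gamma$ as under a member of $\cR_\gamma$ with $u_{ij}=\one\{j\le a\}$. Hence $E_{Q'}N_{iak}\ge E_{Q_\gamma}N_{iak}$. Now use \eqref{eq:decomp}.

(ii) By (i) and $Q'\preceq Q_\gamma$, the statistic $T_0$ has the same expectation under $Q'$ and $Q_\gamma$. Let $f$ be any function of $J$ that is unchanged when two units of a set with equal outcomes exchange doses. Every other exchange in Definition~\ref{def:ai} increases $T_0$ strictly. Since there are finitely many assignments, both $KT_0+f$ and $KT_0-f$ are arrangement increasing for large $K$. Applying $Q'\preceq Q_\gamma$ to both gives
\begin{equation}\label{eq:same}
E_{Q'}f=E_{Q_\gamma}f .
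\end{equation}
Take $f=\one\{T\ge t\}$.

(iii) For $L=2$, the proof of Corollary~\ref{cor:p} exhibits a universal bound in $\cR_\gamma$. Conversely, let $P\in\cN_\gamma$ be a universal bound, and suppose that some set has $R_a>R_{a+1}$ and $R_b>R_{b+1}$ with $a<b$. Theorem~\ref{thm:main}(i) gives $P\preceq Q_\gamma$, so \eqref{eq:same} holds for $P$. Thus $S_a\sim\nu_{n,a}$ and $S_b\sim\nu_{n,b}$ under $P$.

Put $h_j=w(j,2)/w(j,1)$ and $A=\{1,\dots,a\}$. An up-move at $1$ that exchanges $j\in A$ and $j'\notin A$ multiplies $P$ by $h_j/h_{j'}\le\Gamma_1$. Since $S_a\sim\nu_{n,a}$, we have
\[
P(2\in S_a,\ 1\notin S_a)=\Gamma_1P(1\in S_a,\ 2\notin S_a).
\]
This forces $h_j/h_{j'}=\Gamma_1$ whenever $j\le a<j'$. The same holds with $b$ in place of $a$. Therefore $h_1/h_b=h_b/h_n=h_1/h_n=\Gamma_1$, which is impossible because $\Gamma_1>1$.
\end{proof}

\subsection*{A.3\quad Proof of Theorem~\ref{thm:L}}

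\begin{proof}
(i) Let $\ell_{ij}\in\{0,\dots,L-1\}$ be the number of distinct outcomes in set $i$ that are smaller than $R_{ij}$. Define
\[
P^\circ(J)\propto\exp\Big(\gamma\sum_{i,k}z_{ik}\,\ell_{iJ_{ik}}\Big).
\]
This distribution belongs to $\cR_{(L-1)\gamma}$, with $u_{ij}=\ell_{ij}/(L-1)$.

Reveal the ranks as in the proof of Theorem~\ref{thm:main}. Fix a step $(i,k)$ and a history $\cH$, with remaining labels $j_1<\dots<j_k$. Suppose that $R_{ij_a}>R_{ij_{a+1}}$, and put $A=\{j_1,\dots,j_a\}$. The level $\ell_{ij}$ of each unit in $A$ exceeds that of each other remaining unit by at least one. So every up-move at $l$ multiplies $P^\circ$ by at least $\Gamma_{il}$, and Lemma~\ref{lem:fkg}(b) gives $P^\circ(V_{ik}\le a\mid\cH)\ge F_{ik}(a)$.

Let $f$ be arrangement increasing. Let $g(a)$ be its expectation when the history is $\cH$, $V_{ik}=a$, and all later ranks are drawn independently as under $Q_\gamma$. By Lemma~\ref{lem:code}, $g(a)\ge g(a+1)$, with equality if $R_{ij_a}=R_{ij_{a+1}}$. Hence
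\[
E_{P^\circ}\{g(V_{ik})\mid\cH\}-E_{Q_\gamma}g(V_{ik})=\sum_{a=1}^{k-1}\{g(a)-g(a+1)\}\{P^\circ(V_{ik}\le a\mid\cH)-F_{ik}(a)\}\ge0 .
\]
Now draw the first $m$ ranks from $P^\circ$ and the rest from $Q_\gamma$. The last display shows that the expectation of $f$ is non-decreasing in $m$. Comparing the two extreme values of $m$ gives $E_{Q_\gamma}f\le E_{P^\circ}f$.

(ii) Choose $\beta$ with $c/(L-1)<\beta<1$. Take $I=\lceil e^{\beta\gamma}\rceil$ sets, each with $L$ units, distinct outcomes and doses $1,\dots,L$. Let $t$ be the largest value of $T_0$. Then $T_0\ge t$ holds exactly when $S_{ia}=\{L-a+1,\dots,L\}$ for all $i$ and $a$.

For fixed $i$ and $a$, the indicator of this equality is arrangement increasing. Under $u_{ij}=\one\{j\le a\}$ the equality fails with probability at most $\binom La e^{-\gamma}$, so the same is true under $Q'$. By the union bound,
\[
Q'(T_0\ge t)\ge1-I\,2^Le^{-\gamma}.
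\]
Now let $P\in\cR_{c\gamma}$. In each set, some $j$ satisfies $u_{ij}-u_{i,j+1}\le1/(L-1)$. In the assignment that maximizes $T_0$, units $j$ and $j+1$ have adjacent doses. Exchanging them multiplies the probability by at least $e^{-c\gamma/(L-1)}$. Therefore
\[
P(T_0\ge t)\le\{1+e^{-c\gamma/(L-1)}\}^{-I}.
\]
As $\gamma\to\infty$, the first bound tends to $1$ and the second to $0$.
\end{proof}

\subsection*{A.4\quad Proof of Theorem~\ref{thm:two}}

A polynomial is \emph{stable} if it is identically zero or has no zero at which all variables have positive imaginary part. By Hurwitz's theorem, fixing some variables at real values preserves stability. We use the multivariate monotone column permanent theorem of \citet[Section 3]{bhvw}: if every column of a real $n\times n$ matrix $(m_{jl})$ is non-increasing in the row index $j$, then the permanent $\per(x_l+m_{jl})$ is a stable polynomial in $x_1,\dots,x_n$. The next lemma is a consequence in which the columns may be monotone in either direction.

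\begin{lemma}\label{lem:per}
Let $v_3,\dots,v_n\in\mathbb R^n$ be positive vectors, each of which is non-increasing or non-decreasing. Let $\langle f,g\rangle$ be the permanent of the matrix with columns $f,g,v_3,\dots,v_n$, and let $\one$ be the vector of ones. If $f$ and $g$ are non-increasing, then
\[
\langle f,g\rangle\langle\one,\one\rangle\le\langle f,\one\rangle\langle\one,g\rangle .
\]
\end{lemma}

\begin{proof}
Replace each $v_l$ that is not non-increasing by $-v_l$. Apply the cited theorem and set $x_3=\dots=x_n=0$. The sign changes multiply the resulting polynomial by $\pm1$. Hence
\[
\frac{\langle f+x_1\one,\ g+x_2\one\rangle}{\langle\one,\one\rangle}=(x_1+\bar f)(x_2+\bar g)+C
\]
is stable, where $\bar f=\langle f,\one\rangle/\langle\one,\one\rangle$, $\bar g=\langle\one,g\rangle/\langle\one,\one\rangle$ and $C=\langle f,g\rangle/\langle\one,\one\rangle-\bar f\bar g$. If $C>0$, this nonzero polynomial vanishes at $x_1=-\bar f+\mathrm i\sqrt C$ and $x_2=-\bar g+\mathrm i\sqrt C$. So $C\le0$.
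\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(i) By \eqref{eq:decomp}, it is enough to find for each set a member of $\cN_{2\gamma}$ under which every $N_{ak}$ has at least its expectation under $Q=Q_\gamma$. We then take the product over sets. So consider one set, and write $n$ for its size.

\emph{Step 1: construction.} For $\theta=(\theta_{ak})_{1\le a,k\le n-1}$ with nonnegative entries, put
\[
P_\theta(J)\propto\exp\Big(\sum_{a,k}\theta_{ak}N_{ak}\Big)=\prod_{l=1}^nw(J_l,l),\qquad w(j,l)=\exp\Big(\sum_{a\ge j}\sum_{k<l}\theta_{ak}\Big).
\]
Consider the function
\[
D(\theta)=\sum_{a,k}\theta_{ak}E_QN_{ak}-\log\sum_J\exp\Big\{\sum_{a,k}\theta_{ak}N_{ak}(J)\Big\}.
\]
The assignment $J^*=(n,\dots,1)$ maximizes all the $N_{ak}$. None of them is constant and $Q$ is positive, so $E_QN_{ak}<N_{ak}(J^*)$. Since
\[
D(\theta)\le-\sum_{a,k}\theta_{ak}\{N_{ak}(J^*)-E_QN_{ak}\},
\]
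the function $D$ attains its maximum over $\theta\ge0$. Fix a maximizer $\theta$, and put $P^*=P_\theta$ and $d_{ak}=E_{P^*}N_{ak}-E_QN_{ak}$. As $\partial D/\partial\theta_{ak}=-d_{ak}$, we have
\begin{equation}\label{eq:kkt}
d_{ak}\ge0\ \text{ for all }a,k,\qquad d_{ak}=0\ \text{ if }\theta_{ak}>0 .
\end{equation}
Also $d_{a0}=d_{an}=0$, because $N_{a0}=a$ and $N_{an}=0$.

It remains to show that $P^*\in\cN_{2\gamma}$. Fix $k$, and put
\[
h_j=\frac{w(j,k+1)}{w(j,k)}=\exp\Big(\sum_{a\ge j}\theta_{ak}\Big).
\]
The vector $h$ is non-increasing and $h_n=1$. By \eqref{eq:N}, we must prove that $h_1\le\Gamma_k^2$. We may assume that $\theta_{ak}>0$ for some $a$.

\emph{Step 2: inequalities at an index with $\theta_{ak}>0$.} For such an $a$, \eqref{eq:kkt} gives $d_{a,k-1}\ge d_{ak}$ and $d_{a,k+1}\ge d_{ak}$. Since $N_{a,l-1}-N_{al}=\one\{J_l\le a\}$, these inequalities say that
\[
P^*(J_k\le a)\ge Q(J_k\le a),\qquad P^*(J_{k+1}\le a)\le Q(J_{k+1}\le a).
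\]
Under $Q$ we have $S_a\sim\nu_{n,a}$, and interchanging the elements $k$ and $k+1$ changes $\nu_{n,a}(s)$ by a factor of at most $\Gamma_k$. Hence $Q(J_{k+1}\le a)\le\Gamma_kQ(J_k\le a)$ and $Q(J_k>a)\le\Gamma_kQ(J_{k+1}>a)$. Combining these facts gives
\begin{equation}\label{eq:ratios}
P^*(J_{k+1}\le a)\le\Gamma_kP^*(J_k\le a),\qquad P^*(J_k>a)\le\Gamma_kP^*(J_{k+1}>a).
\end{equation}

\emph{Step 3: from probabilities to weights.} Divide row $j$ of the matrix $w$ by $w(j,k)$, for every $j$. This does not change $P^*$. Column $k$ becomes $\one$ and column $k+1$ becomes $h$. The later columns become non-increasing and the earlier ones non-decreasing. Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form of Lemma~\ref{lem:per} built from the columns other than $k$ and $k+1$. For a set $G$ of labels with indicator vector $\one_G$,
\[
P^*(J_k\in G)=\frac{\langle\one_G,h\rangle}{\langle\one,h\rangle},\qquad P^*(J_{k+1}\in G)=\frac{\langle\one,h\one_G\rangle}{\langle\one,h\rangle},
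\]
where $h\one_G$ is the entrywise product.

Let $a_1$ and $a_2$ be the smallest and largest $a$ with $\theta_{ak}>0$. Put $A=\{1,\dots,a_1\}$ and $B=\{a_2+1,\dots,n\}$. Then $h=h_1$ on $A$ and $h=1$ on $B$. Put $\kappa=\langle\one,h\rangle/\langle\one,\one\rangle$. The first inequality in \eqref{eq:ratios} at $a_1$, followed by Lemma~\ref{lem:per} with $f=\one_A$ and $g=h$, gives
\[
h_1\langle\one_A,\one\rangle\le\Gamma_k\langle\one_A,h\rangle\le\Gamma_k\,\kappa\,\langle\one_A,\one\rangle .
\]
Lemma~\ref{lem:per} with $f=-\one_B$ and $g=h$, followed by the second inequality in \eqref{eq:ratios} at $a_2$, gives
\[
\kappa\,\langle\one_B,\one\rangle\le\langle\one_B,h\rangle\le\Gamma_k\langle\one_B,\one\rangle .
\]
Both $\langle\one_A,\one\rangle$ and $\langle\one_B,\one\rangle$ are positive. Therefore $h_1\le\Gamma_k\kappa\le\Gamma_k^2$.

(ii) Again consider one set, and write $n$ for its size; the assumption $c>2-2/n$ holds for every set. Let $\bar z$ and $\bar u$ denote averages over the set. Under \eqref{eq:R} with parameter $c\gamma$, the derivative of $EN_{ak}$ at $\gamma=0$ is a covariance under the uniform distribution, namely
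\[
c\,\cov\Big(N_{ak},\sum_lz_lu_{J_l}\Big)=\frac{c}{n-1}\sum_{l>k}(z_l-\bar z)\sum_{j\le a}(u_j-\bar u).
\]
The first sum on the right is positive. By Theorem~\ref{thm:main}(ii), the derivative under $Q_\gamma$ is the case $c=1$ and $u_j=\one\{j\le a\}$, in which the last sum is $a(n-a)/n$. For $u_j=(n-j)/(n-1)$ the last sum is $a(n-a)/\{2(n-1)\}$. Since $c>2(n-1)/n$, this choice gives a strictly larger derivative for all $1\le a,k\le n-1$. The expectations agree at $\gamma=0$, so the claim follows from \eqref{eq:decomp}.

(iii) Here $T_0$ is the dose of unit $1$ minus the dose of unit $n$. Put $\sigma^2=n^{-1}\sum_k(z_k-\bar z)^2$. Theorem~\ref{thm:opt}(i), together with Theorem~\ref{thm:main}(ii) for $a=1$ and $a=n-1$, gives
\[
E_{Q'}T_0\ge E_{Q_\gamma}T_0=\frac{\sum_kz_ke^{\gamma z_k}}{\sum_ke^{\gamma z_k}}-\frac{\sum_kz_ke^{-\gamma z_k}}{\sum_ke^{-\gamma z_k}}=2\gamma\sigma^2+o(\gamma).
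\]
Let $P\in\cN_{c\gamma}$. Exchanging the doses of units $1$ and $n$ changes the sign of $T_0$ and multiplies $P$ by at most $\exp(c\gamma|T_0|)$. Hence
\[
E_PT_0\le E_P\{|T_0|\tanh(c\gamma|T_0|/2)\}\le\tfrac12c\gamma\,E_PT_0^2 .
\]
As $\gamma\to0$, the members of $\cN_{c\gamma}$ converge uniformly to the uniform distribution, under which $ET_0^2=2\sigma^2n/(n-1)$. So $\max_PE_PT_0\le c\gamma\sigma^2n/(n-1)+o(\gamma)$. The claim follows because $cn/(n-1)<2$.
\end{proof}

\subsection*{A.5\quad Proof of Theorem~\ref{thm:ds}}

\begin{proof}
Within a set, $\sum_{l\in S_a}z_l=az_1+\sum_{l=1}^{n-1}(z_{l+1}-z_l)N_{al}$. By Theorem~\ref{thm:main}(ii), for $1\le a,k\le n-1$,
\[
\frac{d}{d\gamma}E_{Q_\gamma}N_{ak}=\sum_{l=1}^{n-1}(z_{l+1}-z_l)\cov_{\nu_{n,a}}(N_{ak},N_{al})>0 .
\]
Here every term is nonnegative by the FKG inequality, and the term $l=k$ is positive. By \eqref{eq:decomp}, $\mu_i(\gamma)$ is strictly increasing unless $T_i$ is constant over the assignments. The latter cannot hold almost surely, because $E\mu_1(0)<ET_1^{\max}$. As $\gamma\to\infty$, each $\nu_{n,a}$ concentrates on the $a$ highest doses, so $\mu_i(\gamma)\to T_i^{\max}$. By bounded convergence, $E\mu_1(\gamma)$ is continuous and strictly increasing with limit $ET_1^{\max}$. This gives the unique root $\widetilde\gamma$.

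Let $t$ be the observed value of $T$. By the strong law of large numbers,
\[
I^{-1}\Big\{t-\sum_{i=1}^I\mu_i(\gamma)\Big\}\to ET_1-E\mu_1(\gamma)\quad\text{almost surely.}
\]
The limit is positive for $\gamma<\widetilde\gamma$ and negative for $\gamma>\widetilde\gamma$. Under $Q_\gamma$ the $T_i$ are independent and uniformly bounded, so Chebyshev's inequality gives the two limits of $p^+_\gamma$.

For $\gamma>2\widetilde\gamma$, Theorem~\ref{thm:two}(i) gives a $P^*\in\cN_\gamma$ with $E_{P^*}T\ge\sum_i\mu_i(\gamma/2)$. Almost surely, this sum eventually exceeds $t$ by a fixed positive multiple of $I$. The sets are independent under $P^*$, so Chebyshev's inequality gives $\bar p(\cN_\gamma)\ge P^*(T\ge t)\to1$.
\end{proof}

\end{document}
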